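\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[all]{xy}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{vide}[prop]{}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{prop}

\newcommand{\riso}{\overset{\sim}{\longrightarrow}}
\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}\newcommand{\E}{\mathcal E}\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}\newcommand{\K}{\mathcal K}\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}\newcommand{\N}{\mathcal N}\renewcommand{\O}{\mathcal O}
\newcommand{\PP}{\mathcal P}\newcommand{\QQ}{\mathcal Q}\newcommand{\RR}{\mathcal R}
\newcommand{\V}{\mathcal V}\newcommand{\fa}{\mathfrak a}
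\newcommand{\DD}{\mathbb D}\newcommand{\R}{\mathbb R}\renewcommand{\L}{\mathbb L}
\newcommand{\Q}{\mathbb Q}\newcommand{\ot}{\otimes^{\L}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\sHom}{\mathcal Hom}
\newcommand{\Ga}{\underline{\Gamma}}
\newcommand{\tr}{\mathrm{tr}}\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ev}{\mathrm{ev}}\newcommand{\pr}{\mathrm{pr}}
\newcommand{\qc}{\mathrm{qc}}\newcommand{\coh}{\mathrm{coh}}\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{On the relative duality isomorphism without liftings\\ and its compatibility with Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f\colon X\to Y$ be a morphism of smooth varieties over a perfect field of characteristic $p$, and let $T\subset Y$ be a divisor whose inverse image $T_X$ is a divisor. For every $\M\in D^{\mathrm b}_{\coh}(\D^\dag_X({}^\dag T_X)_\Q)$ whose support is proper over $Y$, we construct a canonical isomorphism $f_+\DD\M\riso\DD f_+\M$. We show that it is transitive and commutes with Frobenius. There is no projectivity hypothesis, and none of $f$, $X$, $Y$ is assumed to lift. Properness is the weakest condition on supports under which the theorem holds. The isomorphism also exists integrally at finite level, and over noetherian bases on which $p$ is nilpotent.
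\end{abstract}

\tableofcontents

\section*{Introduction}

Let $\V$ be a complete discrete valuation ring of characteristic zero whose residue field $k$ is perfect of characteristic $p$. Let $f\colon X\to Y$ be a morphism of smooth $k$-varieties, and $T\subset Y$ a divisor whose inverse image $T_X$ is again a divisor. Berthelot's theory provides a direct image $f_+$ and a dual functor $\DD$ for arithmetic $\D$-modules with overconvergent singularities along these divisors. Relative duality is a canonical isomorphism
\[
\chi_f\colon f_+\DD\M\riso\DD f_+\M .
\]
It makes $f_+$ left adjoint to $f^!$. To apply it to $F$-complexes, one must know that it commutes with Frobenius.

When $f$ lifts to a proper morphism of smooth formal schemes, $\chi_f$ is due to Virrion \cite{Vir04}; the divisor was added in \cite[1.2.7]{Car06}. In \cite{Car05}, Caro keeps liftings of $X$ and $Y$ but not of $f$. He constructs $\chi_f$ when $f$ is a closed immersion followed by a liftable proper morphism, for instance when $f$ is projective \cite[2.6.3]{Car05}. He proves the compatibility with Frobenius for closed immersions \cite[2.4.4]{Car05}. Abe \cite[4.14]{Abe14} later proved this compatibility for liftable proper morphisms; combined with Caro's theorem, this covers the projective case. Complexes with proper support have been treated for morphisms of smooth formal schemes that factor as an immersion followed by a proper morphism (\cite[1.3.12]{Car14}; see also \cite{Car26}).

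In another direction, Qin \cite{Qin26} has constructed a six-functor formalism for solid sheaves over $\Q_p$ on arithmetic de Rham stacks, which includes an adjunction for proper morphisms. Its direct image is compared there with $f_+$ for liftable morphisms of proper smooth schemes. We work here with Berthelot's coherent complexes and their integral models.

In this setting, three restrictions remain.

\emph{$1^\circ$) The morphism.} The constructions above require a factorization through a liftable proper morphism. The case of a general proper morphism is raised in \cite[2.5.3]{Car05}, where the obstacle is identified as the trace morphism and its compatibility with Frobenius.

\emph{$2^\circ$) The varieties.} Arithmetic $\D$-modules make sense on any smooth variety, by gluing along local liftings (see \cite{Dod23} for another approach). The constructions of $\chi_f$ use global liftings.

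\emph{$3^\circ$) The coefficients.} For a non-liftable morphism at finite level over a noetherian base, the first chapter of \cite{Car05} supplies every ingredient of $\chi_f$ except the trace.

We remove all three. The paper has two parts.

The first part concerns schemes over a finite-dimensional noetherian base on which $p$ is nilpotent. We construct the trace, prove the adjunction for all quasi-coherent complexes with proper support (\ref{adjunction}), and deduce the duality isomorphism, its transitivity (\ref{duality}) and its compatibility with Frobenius (\ref{frobenius}).

The main observation is the following. For large $n$, the $p^n$-th powers of the functions on a local lifting of $X$ do not depend on the lifting, and they are central in $\D^{(m)}$. They generate the structure sheaf of a scheme $X^{[n]}$, which is singular in general but functorial in $X$. The right $\D$-module $\omega_X$ is coinduced from the relative dualizing complex of $X^{[n]}$, so Grothendieck duality for $X^{[n]}\to Y^{[n]}$ gives the trace directly. We treat Frobenius as a morphism that changes the level, and its compatibility with $\chi_f$ then follows from transitivity. The use of the dualizing complex of a functorial singular thickening is modelled on Ekedahl's use of Witt schemes \cite{Eke84}. The arguments with compact generators follow Neeman \cite{Nee96}. The passage from a trace to $\chi_f$ is Virrion's, as is the use of residual complexes in this subject.

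The second part passes to the limit. Let $X$, $Y$ be arbitrary smooth $k$-varieties, and let $\M\in D^{\mathrm b}_{\coh}(\D^\dag_X({}^\dag T_X)_\Q)$ have proper support over $Y$.

$(a)$ The complex $f_+\M$ is coherent, and there is a canonical isomorphism $\chi_f$. It is transitive and compatible with Frobenius, and so is the resulting adjunction. The same holds for perfect complexes at every sufficiently large finite level, without inverting $p$ (Theorem \ref{main}).

$(b)$ This isomorphism agrees with those of Virrion and of \cite{Car05} where these are defined (\ref{comparison}).

$(c)$ Conversely, let $Z\subset X$ be closed, with no irreducible component in $T_X$. If $(a)$ holds for all coherent complexes supported in $Z$, then $Z$ is proper over $Y$ (Theorem \ref{converse}).

As an application, the two known isomorphisms between $f_+F^\flat$ and $F^\flat f'_+$, one constructed directly and the other by adjunction, coincide for every proper morphism (\ref{unification}). This is the unification asked for in \cite[2.5.3]{Car05}.

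\section*{Conventions}

$\bullet$ A variety is a separated scheme of finite type over the base. A smooth variety $X$ has pure relative dimension $d_X$. A closed subset $Z\subset X$ is proper over $Y$ if $Z_{\mathrm{red}}\to Y$ is proper.

$\bullet$ Unless stated otherwise, modules are right modules; the letter $\E$ is kept for left modules. The subscripts $\qc$, $\coh$, $Z$ indicate that the cohomology is quasi-coherent, coherent, supported in $Z$. We omit $f^{-1}$ from tensor products. A complex may carry a commuting action of a second sheaf of algebras, flat over the base, which we call its \emph{parameters}. Functors are then derived in the category of bimodules.

$\bullet$ $\R\Ga_Z$ is the ordinary local cohomology of sheaves. A morphism from a complex supported in $Z$ to $\N$ lifts uniquely to $\R\Ga_Z\N$, and the lift keeps the same name. All our spaces are noetherian of finite dimension. Hence $\R f_*$ and $\R\Ga_Z$ have finite cohomological dimension and commute with direct sums and filtered colimits.

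$\bullet$ We use Grothendieck duality in the following form \cite{Har66,Con00,Lip09}. Separated morphisms $h$ of finite type between noetherian schemes carry a pseudofunctor $h^!$ on $D^+_{\qc}$. It equals $\R\sHom(h_*\O,-)$ for $h$ finite, and $\omega_h[d]\otimes h^*$ for $h$ smooth of relative dimension $d$. If $Z$ is proper over the target, there is a trace $\tr_h\colon\R h_*\R\Ga_Zh^!\to\id$ which induces bijections
\[
\Hom(\G,\R\Ga_Zh^!\mathcal J)\riso\Hom(\R h_*\G,\mathcal J)\qquad(\G\in D_{\qc,Z}).
\]
The traces are transitive, and compatible with shrinking $Z$ and with restriction to open subsets of the target. The version with supports follows from the proper case, since $Z$ stays closed in a compactification. Comparisons with other authors are made with the same sign conventions for this theory.

\section{Relative duality and its compatibility with Frobenius: the case of schemes}

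In this chapter $S$ is a separated noetherian scheme of finite Krull dimension. We fix a nilpotent ideal $\fa\subset\O_S$ containing $p$, with an $m_0$-PD-structure which is $m_0$-PD-nilpotent. All levels are at least $m_0$. We put $S_0=V(\fa)$. The letters $X,Y,W$ denote smooth $S_0$-varieties, which need not lift to $S$. We fix an integer $s\geq 0$. A prime denotes base change by the $s$-th power of the Frobenius of $S_0$, and $F\colon X\to X'$ is the relative Frobenius.

\medskip\noindent\textbf{Summary of the chapter.} For $Z\subset X$ proper over $Y$, we construct a trace
$f_+\R\Ga_Z\omega_X[d_X]\to\omega_Y[d_Y]$ which has a universal property (\ref{trace}). We show that this property survives tensor products (\ref{linearity}). The remaining statements follow formally.

\subsection{Reminders and notation}

\begin{vide}[Modules on a non-liftable variety]\label{gluing}
A \emph{chart} of $X$ is a smooth $S$-scheme $U$ lifting an open subset of $X$. Every affine open subset has a chart. By \cite[2.1.5--6]{Ber00}, the inverse image of left $\D^{(m)}$-modules by a morphism of smooth $S$-schemes depends only on its reduction modulo $\fa$, up to canonical and transitive isomorphisms. On the intersection of two charts we therefore have an invertible bimodule $\D^{(m)}_{U_1\to U_2}$, and these bimodules compose associatively.

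A \emph{$\D_X$-module} is a family of $\D_U^{(m)}$-modules $\M_U$ with transitive isomorphisms $\M_{U_1}\otimes\D^{(m)}_{U_1\to U_2}\simeq\M_{U_2}$ on the intersections. Left modules and bimodules are defined in the same way. We write $\O_X$ for the left module $(\O_U)_U$. Thus $\D_X$ is an algebroid stack over $S$, and $\D_X/\fa$ is the usual sheaf $\D^{(m)}_{X/S_0}$.

Over a chart $U$, a $\D_X$-module is simply a $\D_U^{(m)}$-module, and local properties are read there. In particular nothing changes when $X$ lifts. The modules form a Grothendieck category, generated by the extensions by zero of the $\D^{(m)}_U$, which are flat. So $\ot$, $\R\sHom$ and $\R f_*$ are defined as on a ringed space; see \cite[2.1]{KS12}.
\end{vide}

\begin{vide}[Morphisms]\label{morphisms}
Each variety $X$ comes with a level $m_X$. A \emph{morphism} $f\colon X\to Y$ will be a composite of maps of two kinds: $S_0$-morphisms with $m_X\le m_Y$, and relative Frobenius maps $F\colon X\to X'$ with $m_X=m_{X'}+s$.

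Each morphism has an inverse image functor $f^*$ on left modules, which commutes with tensor products. For every local lifting $\tilde f$ between charts, it is canonically identified with $\tilde f^*$. Our constructions will depend only on this functor and on the underlying $S_0$-morphism. In particular they are the same for $F\circ f$ and $f'\circ F$. For these facts see \cite[2.1, 2.2, 3.2, 3.3]{Ber00}.
\end{vide}

\begin{vide}[Coefficients and direct images]\label{coefficients}
Each $X$ also comes with a quasi-coherent commutative $\O_X$-algebra $\B_X$, flat over $S$, with a compatible left action of $\D_X$. We require of a morphism that $\L f^*\B_Y=\B_X$. The choice $\B=\O$ is always allowed. Put
\[
\RR_X=\B_X\otimes_{\O_X}\D_X,\qquad \D_f=f^*\D_Y,\qquad \RR_f=f^*\RR_Y,\qquad
f_+\M=\R f_*(\M\ot_{\RR_X}\RR_f).
\]
We also write $f_+$ for the direct image of $\D$-modules. For a complex $\E$ of left $\RR_Y$-modules, $\L f^*\E=\RR_f\ot_{\RR_Y}\E$ is locally the derived inverse image of $\O$-modules, by the hypothesis on $\B$.
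\end{vide}

\begin{vide}\label{threemaps}
We need three standard morphisms. The first is the composition morphism
\[
c\colon g_+f_+\M\longrightarrow(gf)_+\M
\]
for $g\colon Y\to W$. It is induced by
\begin{equation}\label{transfer}
\RR_f\ot_{\RR_Y}\RR_g\riso\RR_{gf},\qquad \tilde f^*1\otimes x\mapsto\tilde f^*x .
\end{equation}

Next, let $\M$ be a $\D_X$-module and $\E$ a left $\RR_Y$-module. The transposition $\D_Y\otimes\E\simeq\E\otimes\D_Y$ of \cite[1.3.1]{Ber00} gives, as in \cite[1.4.1]{Car05}, an $\RR_Y$-linear isomorphism
\begin{equation}\label{transposition}
\begin{split}
(\M\otimes_{\D_X}\D_f)\otimes_{\O_Y}\E&\riso(\M\otimes_{\O_X}f^*\E)\otimes_{\RR_X}\RR_f,\\
(w\otimes\tilde f^*1)\otimes x&\longmapsto(w\otimes\tilde f^*x)\otimes\tilde f^*1 .
\end{split}
\end{equation}
The formula holds for every local lifting and determines the map. (For $f=\id$ and two charts, it is what glues the tensor product of a right and a left module.) When $\M$ and $\E$ are flat, both sides have no higher Tor, by the hypothesis on $\B$. We obtain the projection morphism
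\[
\pr_f\colon f_+\M\ot_{\O_Y}\E\longrightarrow f_+(\M\ot_{\O_X}\L f^*\E).
\]
By the projection formula for $\R f_*$, the map $c$ is an isomorphism, and so is $\pr_f$ when $\E$ is quasi-coherent.

Finally, the evaluation pairing $f_+\M\ot_{\O_S}\R f_*\R\sHom(\M,\N)\to f_+\N$ gives
\[
\rho_f\colon\R f_*\R\sHom_{\RR_X}(\M,\N)\longrightarrow\R\sHom_{\RR_Y}(f_+\M,f_+\N).
\]
\end{vide}

\begin{lemm}\label{formal}
The morphisms $c$ are associative, and $\pr_{gf}\circ(c\otimes1)=c\circ g_+(\pr_f)\circ\pr_g$. The two morphisms
\[
\R(gf)_*\R\sHom(\M,\N)\longrightarrow\R\sHom(g_+f_+\M,(gf)_+\N)
\]
obtained from $\rho_{gf}$ and from $\rho_g\circ\R g_*\rho_f$ by means of $c$ are equal. Moreover $\pr_f$ and $\rho_f$ commute with tensoring over the parameters.
\end{lemm}

\begin{proof}
Replace $\rho$ by the pairing that defines it. Each assertion then compares two morphisms with a target of the form $\R h_*(-)$, where $h$ is the composite of the morphisms involved. By adjunction we may compare them on $X$, after applying $h^{-1}$ to the source. Since $h^{-1}$ commutes with tensor products, both morphisms become the same counits ($f^{-1}\R f_*\to\id$, and so on), followed by a composite of associativity constraints and of the maps \eqref{transfer} and \eqref{transposition}.

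What remains is an identity between derived tensor products on $X$. For flat variables these products are concentrated in degree $0$. Taking flat resolutions, we are reduced to the underived identity. It is local, and follows from the two formulas above applied to $\tilde f$, $\tilde g$ and $\tilde g\tilde f$.
\end{proof}

\subsection{Construction of the trace morphism}

For a chart $U$, let $\O_U^{[n]}\subset\O_U$ be the $\O_S$-subalgebra generated by the $p^n$-th powers.

\begin{lemm}\label{powers}
The following hold for $n$ large enough in terms of $\fa$ and the levels.
\begin{enumerate}
\item The $\O_U^{[n]}$ glue to the structure sheaf of an $S$-variety $X^{[n]}$ with the same underlying space as $X$. Each $\O_U$ is finite over $\O_U^{[n]}$.
\item A morphism $f$ induces, functorially, a morphism $f^{[n]}\colon X^{[n]}\to Y^{[n]}$ compatible with every local lifting of $f$. A closed subset which is proper over $Y$ is proper over $Y^{[n]}$.
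\item $\O_{X^{[n]}}$ is central in $\D_X$, and the left and right actions of $\O_{Y^{[n]}}$ on $\D_f$ agree.
\end{enumerate}
\end{lemm}

\begin{proof}
If $J$ is an ideal containing $p$, then
\begin{equation}\label{congruence}
a\equiv b \bmod J\quad\Longrightarrow\quad a^{p^n}\equiv b^{p^n}\bmod J^{n+1}.
\end{equation}
Let $\fa^r=0$ and $n\ge r$. Taking $J=\fa\O_U$, we see that two local liftings of a morphism have the same restriction to $\O^{[n]}$. For the identity this gives the gluing, and in general it gives $f^{[n]}$.

Let $U=\mathrm{Spec}\,R$ lie over an open subset $\mathrm{Spec}\,A$ of $S$. The formation of $R^{[n]}=A[R^{p^n}]$ commutes with localization, since $(R_h)^{[n]}=(R^{[n]})_{h^{p^n}}$. The ring $R$ is integral and of finite type over $R^{[n]}$, hence finite. By the Artin--Tate lemma, $R^{[n]}$ is of finite type over $A$. So $X^{[n]}$ is a scheme of finite type, and $X\to X^{[n]}$ is a finite homeomorphism. Separatedness and properness descend along finite surjections. This proves (1) and (2).

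Put $m=m_X$ and let $I$ be the ideal of the diagonal of $U$. For $n\geq r+p^m$, \eqref{congruence} with $J=I+(p)$ gives $1\otimes a-a\otimes1\in I^{p^m+1}$ for all $a\in\O_U^{[n]}$. Thus $a$ commutes with the operators of order at most $p^m$. These generate $\D^{(m)}_U$ by \cite[2.2.5]{Ber96}, so $a$ is central. The assertion on $\D_f=\tilde f^*\D_Y$ follows from centrality on $Y$.
\end{proof}

We fix such an $n$. By (3), if $\M$ is quasi-coherent, then $f_+\M$ is the direct image by $f^{[n]}$ of a quasi-coherent complex. Hence it is quasi-coherent.

\begin{vide}\label{coinduced}
Let $a\colon X^{[n]}\to S$ be the structure map. Choose a bounded below complex $\I_X$ of injective quasi-coherent modules representing $a^!\O_S$, and put
\[
\C_X=\sHom_{\O_{X^{[n]}}}(\O_X,\I_X).
\]
By \ref{powers}(3), the rule $(\kappa P)(b)=\kappa(P(b))$ makes $\C_X$ a complex of right $\D_X$-modules. On a chart $U$, duality for the finite map $U\to U^{[n]}$ shows that $\C_X$ represents $\omega_{U/S}[d_X]$.

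The induced action on $\omega_{U/S}$ is the usual one. Indeed, let $p_0,p_1\colon N\to U$ be the projections of an infinitesimal neighbourhood of the diagonal, of order at most $p^{m_X}$. They agree on $\O_U^{[n]}$, so
\[
p_0^\flat\C_X=\sHom_{\O_{X^{[n]}}}(\O_N,\I_X)=p_1^\flat\C_X .
\]
This identification represents the transitivity isomorphism $p_0^!\omega_{U/S}\simeq p_1^!\omega_{U/S}$, which is the costratification defining the usual action \cite[1.2.1]{Ber00}. An operator $P$ is a linear form on $p_{0*}\O_N$, and $\kappa\otimes P\in p_0^\flat\C_X$ corresponds to $\kappa\circ P$. The restriction of this map along $p_1$ is $b\mapsto\kappa(P(b))$, as claimed.

We write $\omega_X$ for the resulting right $\D_X$-module, so that $\C_X\simeq\omega_X[d_X]$. For $Z\subset X$ closed, put
\[
\omega_{X,Z}=\R\Ga_Z\omega_X[d_X]\simeq\Ga_Z\C_X .
\]
By tensor--Hom adjunction, the evaluation $\ev_X\colon\C_X\otimes_{\D_X}\O_X\to\I_X$ induces bijections
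\begin{equation}\label{coind}
\Hom_{\D_X}(\M,\omega_{X,Z})\riso\Hom_{\O_{X^{[n]}}}(\M\ot_{\D_X}\O_X,\Ga_Z\I_X)
\end{equation}
in the derived categories, for every complex $\M$.
\end{vide}

\begin{vide}\label{chain}
Let $f\colon X\to Y$ be a morphism and let $Z\subset X$ be proper over $Y$. Choose a map of complexes $\tr\colon f_*\Ga_Z\I_X\to\I_Y$ representing the trace of $f^{[n]}$. Write $f_\circ\N=f_*(\N\otimes_{\D_X}\D_f)$ for the underived direct image. Since $\D_f\otimes_{\D_Y}\O_Y=\O_X$, there is a natural $\O_{Y^{[n]}}$-linear map
\[
u_f\colon f_\circ\N\otimes_{\D_Y}\O_Y\longrightarrow f_*(\N\otimes_{\D_X}\O_X).
\]
By tensor--Hom adjunction, there is a unique $\D_Y$-linear map of complexes $t_f\colon f_\circ\Ga_Z\C_X\to\C_Y$ such that
\begin{equation}\label{deft}
\ev_Y\circ(t_f\otimes1)=\tr\circ f_*(\ev_X)\circ u_f .
\end{equation}

Each term of $\I_X$ is a direct sum of sheaves $i_{x*}Q$, where $i_x$ is the inclusion of a point and $Q$ is an $\mathfrak m_x$-power torsion module over the local ring at $x$ \cite[II.7]{Har66}. This form is preserved by $\sHom(\O_X,-)$, by $\Ga_Z$ and, thanks to \ref{powers}(3), by $-\otimes_{\D_X}\D_f$. Such sheaves are flasque. We can therefore define the \emph{trace morphism} as the composite
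\[
\Tr_f\colon f_+\omega_{X,Z}\longrightarrow\R f_*(\Ga_Z\C_X\otimes_{\D_X}\D_f)\simeq f_\circ\Ga_Z\C_X\xrightarrow{\ t_f\ }\C_Y\simeq\omega_Y[d_Y].
\]
\end{vide}

\begin{defi}
Let $\LL\in D_{\qc,Z}(\RR_X)$ and $\N\in D_{\qc}(\RR_Y)$. A morphism $\tau\colon f_+\LL\to\N$ is \emph{universal} if the induced map $\Hom(\M,\LL)\to\Hom(f_+\M,\N)$ is bijective for every $\M\in D_{\qc,Z}(\RR_X)$. The same definition applies to $\D$-modules.
\end{defi}

\begin{prop}\label{trace}
\begin{enumerate}
\item $\Tr_f$ is independent of the choices made. It is compatible with shrinking $Z$ and with restriction to open subsets of $Y$.
\item $\Tr_f$ is universal.
\item If $g\colon Y\to W$ is a morphism and $Z$ is proper over $W$, then $\Tr_{gf}\circ c=\Tr_g\circ g_+\Tr_f$, where $\Tr_g$ is taken with support in $f(Z)$.
\item If $f$ lifts to a morphism $\tilde f$ of smooth $S$-schemes, the composite $\R f_*\omega_{X,Z}\to f_+\omega_{X,Z}\to\omega_Y[d_Y]$ is Grothendieck's trace $\tr_{\tilde f}$.
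\end{enumerate}
\end{prop}

\begin{proof}
We have $\D_f\ot_{\D_Y}\O_Y=\O_X$. So the projection formula gives an $\O_{Y^{[n]}}$-linear isomorphism
\[
f_+\M\ot_{\D_Y}\O_Y\riso\R f_*(\M\ot_{\D_X}\O_X),
\]
which is the derived form of $u_f$. By \eqref{deft}, the morphism corresponding to $\Tr_f$ under \eqref{coind} is
\begin{equation}\label{character}
f_+\omega_{X,Z}\ot_{\D_Y}\O_Y\riso\R f_*(\omega_{X,Z}\ot_{\D_X}\O_X)\xrightarrow{\ev_X}\R f_*\Ga_Z\I_X\xrightarrow{\tr}\I_Y .
\end{equation}
This description involves no representatives. The description for $n$ implies the one for any $n'\ge n$, by transitivity of the traces along $X^{[n]}\to X^{[n']}$ and $Y^{[n]}\to Y^{[n']}$. The rest of (1) follows from the corresponding properties of $\tr$.

For $\M\in D_{\qc,Z}(\D_X)$, the complex $\M\ot_{\D_X}\O_X$ lies in $D_{\qc,Z}(\O_{X^{[n]}})$. Grothendieck duality for $f^{[n]}$ gives the middle bijection in
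\begin{align*}
\Hom_{\D_X}(\M,\omega_{X,Z})&\simeq\Hom_{\O_{X^{[n]}}}(\M\ot_{\D_X}\O_X,\Ga_Z\I_X)\\
&\simeq\Hom_{\O_{Y^{[n]}}}(f_+\M\ot_{\D_Y}\O_Y,\I_Y)\simeq\Hom_{\D_Y}(f_+\M,\omega_Y[d_Y]).
\end{align*}
By \eqref{character}, the composite is $\varphi\mapsto\Tr_f\circ f_+\varphi$. This proves (2).

For (3), represent the trace of $(gf)^{[n]}$ by the composite of the representatives chosen for $f$ and $g$. Let $c_\circ\colon g_\circ f_\circ\to(gf)_\circ$ be the underived composition map. We have $g_*(u_f)\circ u_g=u_{gf}\circ(c_\circ\otimes1)$. Two applications of \eqref{deft} then give $t_g\circ g_\circ t_f=t_{gf}\circ c_\circ$, and (3) follows.

The composite in (4) is linear over the structure sheaf of the lifting of $Y$. Compose it with evaluation at $1$, which is the trace from that lifting to $Y^{[n]}$. By \eqref{deft} we obtain the trace from the lifting of $X$ to $Y^{[n]}$. By duality for finite morphisms, this property characterizes $\tr_{\tilde f}$.
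\end{proof}

\subsection{The adjunction isomorphism}

We keep $f$ and $Z$. Given a morphism $\tau\colon f_+\LL\to\N$ of complexes of $\D_Y$-modules and a quasi-coherent complex $\E$ of left $\RR_Y$-modules, put
\[
\tau_\E=(\tau\otimes1)\circ\pr_f^{-1}\colon f_+(\LL\ot_{\O_X}\L f^*\E)\longrightarrow\N\ot_{\O_Y}\E .
\]

\begin{prop}\label{linearity}
If $\tau$ is universal for $\D$-modules, then $\tau_\E$ is universal for $\RR$-modules.
\end{prop}

\begin{proof}
Call $\N\in D_{\qc}(\D_Y)$ \emph{good} if it is the target of a universal $\tau$ for which every $\tau_\E$ is universal. A universal morphism with a given target is unique up to isomorphism. So it suffices to show that every $\N$ is good.

1) Suppose that $\fa=0$. Then $f$ is a morphism of smooth $S$-schemes. Let $\G$ run through the perfect complexes of $\O_X$-modules supported in $Z$. They are compact generators of $D_{\qc,Z}(\O_X)$ \cite[6.8]{Rou08}. Hence the $\G\ot_{\O_X}\RR_X$ are compact generators of $D_{\qc,Z}(\RR_X)$. The projection formula gives
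\begin{equation}\label{induced}
f_+(\G\ot_{\O_X}\RR_X)\simeq\R f_*\G\ot_{\O_Y}\RR_Y .
\end{equation}
The same holds with $\D$ in place of $\RR$. Since $f_+$ commutes with direct sums, Brown representability \cite[3.1]{Nee96} provides a universal $\tau$ with target $\N$.

For either ring, universality can be tested on the generators. By \eqref{induced}, $\tau$ is universal if and only if the $\O_Y$-linear composite $\tau^\circ\colon\R f_*\LL\to f_+\LL\to\N$ induces bijections $\Hom_\O(\G,\LL)\to\Hom_\O(\R f_*\G,\N)$ for all $\G$.

The complex $\R f_*\G$ is perfect, because $Z$ is proper over $Y$ and $f$ has finite Tor-dimension. Replacing $\G$ by its tensor products with inverse images of perfect complexes on $Y$, we see that $\tau$ is universal if and only if all the maps
\[
\gamma_\G(\tau)\colon\R f_*(\G^\vee\ot\LL)\longrightarrow(\R f_*\G)^\vee\ot\N
\]
induced by $\tau^\circ$ are isomorphisms. Formula \eqref{transposition} shows that $(\tau_\E)^\circ=\tau^\circ\otimes\E$, through the projection formula for $\O$-modules. Hence $\gamma_\G(\tau_\E)=\gamma_\G(\tau)\otimes\E$, and $\N$ is good.

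2) In general, let $\bar f_+$ be the direct image over $S_0$. Let $\iota^*=-\ot_{\O_S}\O_{S_0}$, and let $\iota_*$ be its right adjoint, restriction of scalars. Our rings and transfer bimodules are flat over $S$, so $\iota^*f_+\simeq\bar f_+\iota^*$ and $f_+\iota_*\simeq\iota_*\bar f_+$. If $\tau\colon\bar f_+\LL\to\N$ is universal over $S_0$, then $\iota_*\tau$ is universal, because
\[
\Hom(\M,\iota_*\LL)=\Hom(\iota^*\M,\LL)\simeq\Hom(\bar f_+\iota^*\M,\N)=\Hom(f_+\M,\iota_*\N).
\]
Moreover $(\iota_*\tau)_\E=\iota_*(\tau_{\iota^*\E})$. By 1), every object $\iota_*\N$ is therefore good.

Good objects form a triangulated subcategory. Indeed, a morphism $\N_1\to\N_2$ between good objects lifts to a morphism $\LL_1\to\LL_2$ between the sources of their universal morphisms. Completing to a morphism of triangles gives $\tau\colon f_+\LL_3\to\N_3$ on the cones. By the five lemma, $\tau$ and all the $\tau_\E$ are universal.

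Finally, any $\N$ is a finite successive extension of the complexes $\N\ot_{\O_S}\fa^j/\fa^{j+1}$, and these lie in the image of $\iota_*$.
\end{proof}

Since $\omega_{X,Z}\ot\L f^*\E=\R\Ga_Z(\omega_X\otimes\L f^*\E)[d_X]$, the trace gives a morphism
\[
(\Tr_f)_\E\colon f_+\R\Ga_Z(\omega_X\otimes\L f^*\E)[d_X]\longrightarrow\omega_Y\otimes\E[d_Y].
\]

\begin{theo}\label{adjunction}
Let $Z$ be proper over $Y$ and let $\M\in D_{\qc,Z}(\RR_X)$. For every quasi-coherent complex $\E$ of left $\RR_Y$-modules, $\rho_f$ and $(\Tr_f)_\E$ induce an isomorphism
\[
\R f_*\R\sHom_{\RR_X}(\M,\omega_X\otimes\L f^*\E[d_X])\riso\R\sHom_{\RR_Y}(f_+\M,\omega_Y\otimes\E[d_Y]).
\]
If $\M$ is perfect, so is $f_+\M$.
\end{theo}

\begin{proof}
By \ref{trace} and \ref{linearity}, the morphism is bijective on hypercohomology over every open subset of $Y$. It is therefore an isomorphism.

Let $\M$ be perfect, and restrict to an affine chart $V$ of $Y$. The isomorphism shows that $\Hom(f_+\M,-)$ commutes with direct sums in $D_{\qc}(\RR_V)\simeq D(\Gamma(V,\RR_V))$. So $f_+\M$ is compact, hence perfect.
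\end{proof}

\subsection{Construction and transitivity of the duality isomorphism}\label{secduality}

\begin{vide}\label{counits}
For $g\colon Y\to W$, put $\K_g=\omega_Y\otimes_{\O_Y}\RR_g[d_Y]$. This is a complex of right $\RR_Y$-modules with parameters $g^{-1}\RR_W$. We write $\K_Y$ when $g=\id$. The dual functor is
\[
\DD\M=\R\sHom_{\RR_X}(\M,\K_X),
\]
with the module structure given by the parameters; see \cite[1.1.1]{Car05}.

Taking $\E=\RR_g$ above, we obtain, for $\M$ supported in $Z$,
\[
\epsilon_{f,g}\colon f_+\R\Ga_Z\K_{gf}\to\K_g,\qquad
\theta_{f,g}\colon\R f_*\R\sHom(\M,\K_{gf})\to\R\sHom(f_+\M,\K_g).
\]
Here $\theta_{f,g}$ is $\rho_f$ followed by $\epsilon_{f,g}$. We write $\epsilon_f$ and $\theta_f$ when $g=\id$. By \ref{formal} and \ref{trace}, the $\epsilon_{f,g}$ are compatible with shrinking $Z$ and have the following properties.
\begin{itemize}
\item[(E1)] If $Z$ is proper over $W$, then $\epsilon_{gf}\circ c=\epsilon_g\circ g_+\epsilon_{f,g}$.
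\item[(E2)] Tensoring $\epsilon_f$ with $\RR_g$ over the parameters gives the canonical map $f_+(\R\Ga_Z\K_f)\ot\RR_g\to f_+\R\Ga_Z\K_{gf}$ followed by $\epsilon_{f,g}$.
\item[(E3)] For $f=F$, $Z=X$ and a local lifting $\tilde F$, the map induced by $\epsilon_{F,g}$ in degree $-d_X$ sends $(w\otimes\tilde F^*x)\otimes\tilde F^*1$ to $\tr_{\tilde F}(w)\otimes x$.
\end{itemize}
The rest of the chapter uses only these properties, Frobenius descent, and the following consequence of \ref{threemaps} and \ref{adjunction}.
\begin{itemize}
\item[(E4)] If $\M$ is perfect with proper support over $Y$, then $f_+\M$ is perfect, and $\theta_f$ and $c$ are isomorphisms on $\M$.
\end{itemize}
A perfect complex on $Y$ can be written $\N=\K_Y\ot_{\RR_Y}\E$ with $\E$ perfect. Its extraordinary inverse image is $f^!\N=\K_f\ot_{\RR_Y}\E$.
\end{vide}

\begin{theo}\label{duality}
Let $\M$ be a perfect complex of $\RR_X$-modules with proper support over $Y$. There are canonical functorial isomorphisms
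\[
\chi_f\colon f_+\DD\M\riso\DD f_+\M,\qquad
\mathrm{adj}\colon\R f_*\R\sHom(\M,f^!\N)\riso\R\sHom(f_+\M,\N),
\]
where $\N$ is any perfect complex on $Y$. If $g\colon Y\to W$ is a morphism and the support of $\M$ is proper over $W$, then
\begin{equation}\label{transitivity}
\chi_g\circ g_+\chi_f=\DD(c)\circ\chi_{gf}\circ c .
\end{equation}
\end{theo}

\begin{proof}
As $\M$ is perfect, $f_+\DD\M=\R f_*\R\sHom(\M,\K_f)$. We let $\chi_f$ be $\theta_f$, and $\mathrm{adj}$ be $\theta_f\otimes\E$. The counit of this adjunction is $\epsilon_f\otimes\E$.

By (E2) and \ref{formal}, the following square commutes:
\[
\xymatrix@C=1.5cm{
\R f_*\R\sHom(\M,\K_f)\ot_{\RR_Y}\RR_g\ar[r]^-{\theta_f\otimes1}\ar[d]&\R\sHom(f_+\M,\K_Y)\ot_{\RR_Y}\RR_g\ar[d]\\
\R f_*\R\sHom(\M,\K_{gf})\ar[r]^-{\theta_{f,g}}&\R\sHom(f_+\M,\K_g).}
\]
Apply $\R g_*$ and compose with $\theta_g$. The path through the upper right corner becomes $\chi_g\circ g_+\chi_f$. The left arrow becomes $c$ for the complex $\DD\M$. By (E1) and \ref{formal}, $\theta_g\circ\R g_*\theta_{f,g}=\DD(c)\circ\theta_{gf}$. This gives \eqref{transitivity}.
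\end{proof}

\subsection{Compatibility with Frobenius}\label{secfrobenius}

Here $f\colon X\to Y$ is an $S_0$-morphism. The varieties $X,Y$ have level $m+s$, and $X',Y'$ have level $m$.

\begin{vide}[Frobenius descent]\label{descent}
The bimodule $\PP_X=F^*\RR_{X'}$ is locally free of finite rank on the right, with dual $\QQ_X=F^\flat\RR_{X'}$. By \cite[2.5]{Ber00}, the left action and the evaluation are isomorphisms
\[
\alpha\colon\RR_X\riso\mathcal End_{\RR_{X'}}(\PP_X)=\PP_X\otimes_{\RR_{X'}}\QQ_X,\qquad
\QQ_X\otimes_{\RR_X}\PP_X\riso\RR_{X'}.
\]
So $F^\flat=-\otimes\QQ_X$ and $F_+=-\otimes\PP_X$ are inverse exact equivalences, and evaluation gives $e\colon F_+F^\flat\riso\id$. By the definition of $\alpha$,
\begin{equation}\label{morita}
\PP_X\xrightarrow{\alpha\otimes1}\PP_X\otimes\QQ_X\otimes\PP_X\xrightarrow{\ e\ }\PP_X\quad\text{is the identity.}
\end{equation}
We identify $F_+f_+$ with $f'_+F_+$ by means of $c$. We recall three isomorphisms.

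The first is $\mu\colon\omega_X\otimes F^*\E'\riso F^\flat(\omega_{X'}\otimes\E')$ of \cite[2.4.2, 2.4.5]{Ber00}. For a local lifting $\tilde F$, it sends $w\otimes\tilde F^*x$ to the map $a\mapsto\tr_{\tilde F}(aw)\otimes x$. Together with $f^*F^*\simeq F^*f'^*$, it defines $f^!F^\flat\simeq F^\flat f'^!$.

The second is Berthelot's isomorphism $\beta\colon f_+F^\flat\riso F^\flat f'_+$ (\cite[3.4.4]{Ber00}, \cite[1.1.3]{Car05}). It is obtained by applying $\R f_*$ to
\begin{multline*}
F^\flat\M'\ot\RR_f\xrightarrow{\ \alpha\ }F^\flat\M'\ot\RR_f\otimes\PP_Y\otimes\QQ_Y\\
\simeq F^\flat\M'\otimes\PP_X\ot\RR_{f'}\otimes\QQ_Y\xrightarrow{\ e\ }\M'\ot\RR_{f'}\otimes\QQ_Y .
\end{multline*}

The third is Virrion's isomorphism $v\colon\DD F^\flat\riso F^\flat\DD$ (\cite[II.3.2]{Vir00}, \cite[1.1.4]{Car05}). It is the composite
\[
\DD F^\flat\M'\xrightarrow{\alpha}\R\sHom(F^\flat\M',\K_F)\otimes\QQ_X
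\xrightarrow{\mu}\R\sHom(F^\flat\M',F^\flat\K_{X'})\otimes\QQ_X\xleftarrow[\sim]{F^\flat}\DD\M'\otimes\QQ_X .
\]
\end{vide}

\begin{lemm}\label{identities}
We have
\[
e\circ F_+\mu=\epsilon_{F,g}\ \text{ on }F_+\K_{gF},\qquad e\circ F_+\beta=f'_+e,\qquad e\circ F_+v=\DD(e)^{-1}\circ\chi_F ,
\]
the last identity being for perfect complexes.
\end{lemm}

\begin{proof}
Locally, $e$ sends $\varphi\otimes\tilde F^*1$ to $\varphi(1)$. So the first identity is (E3).

Tensor the definition of $\beta$ with $\PP_Y$ and compose with $e$. By \eqref{morita} the arrow $\alpha$ cancels, and what remains is $f'_+e$.

In the same way, \eqref{morita} shows that $e\circ F_+v$ is the composite
\[
\R\sHom(F^\flat\M',\K_F)\xrightarrow{\mu}\R\sHom(F^\flat\M',F^\flat\K_{X'})\xleftarrow[\sim]{F^\flat}\R\sHom(\M',\K_{X'}).
\]
Since $e\colon F_+F^\flat\riso\id$ is natural, the inverse of the second arrow is $\varphi\mapsto e\circ F_+\varphi\circ e^{-1}$. By the first identity, the composite is $\varphi\mapsto\epsilon_F\circ F_+\varphi\circ e^{-1}$. This is $\DD(e)^{-1}\circ\chi_F$.
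\end{proof}

\begin{theo}\label{frobenius}
Let $\M'$ be a perfect complex of $\RR_{X'}$-modules with proper support over $Y'$. The diagram
\begin{equation}\label{square}
\xymatrix@C=1.7cm{
f_+\DD F^\flat\M'\ar[r]^-{\chi_f}\ar[d]_-{\beta\circ f_+v}&\DD f_+F^\flat\M'\ar[d]^-{v\circ\DD(\beta)^{-1}}\\
F^\flat f'_+\DD\M'\ar[r]^-{F^\flat\chi_{f'}}&F^\flat\DD f'_+\M'}
\end{equation}
commutes. Moreover $F^\flat$ carries the adjunction isomorphism of $f'$ to that of $f$, through $\beta$ and $f^!F^\flat\simeq F^\flat f'^!$.
\end{theo}

\begin{proof}
As $F_+$ is an equivalence, we may apply it to \eqref{square} and compose with $e$. By \ref{identities} and naturality, the path through the lower left corner becomes
\[
\chi_{f'}\circ f'_+(e\circ F_+v)=\DD(f'_+e)^{-1}\circ\chi_{f'}\circ f'_+\chi_F .
\]
The other path becomes
\[
\DD(e\circ F_+\beta)^{-1}\circ\chi_F\circ F_+\chi_f=\DD(f'_+e)^{-1}\circ\chi_F\circ F_+\chi_f .
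\]
The two agree by \eqref{transitivity}, since $f'F=Ff$.

For the adjunction, let $Z\subset X$ be proper over $Y$ and put $Z'=F(Z)$. Consider
\[
\xymatrix@C=1.7cm{
f_+\R\Ga_Z\K_{Ff}\ar[r]^-{\epsilon_{f,F}}\ar[d]_-{\beta\circ f_+\mu}&\K_F\ar[d]^-{\mu}\\
F^\flat f'_+\R\Ga_{Z'}\K_{f'}\ar[r]^-{F^\flat\epsilon_{f'}}&F^\flat\K_{Y'}.}
\]
Apply $F_+$ and compose with $e$. By \ref{identities}, the two paths become $\epsilon_F\circ F_+\epsilon_{f,F}$ and $\epsilon_{f'}\circ f'_+\epsilon_{F,f'}$. These agree by (E1), so the square commutes.

Now tensor the square over the parameters with a perfect complex $\E'$, and put $\N'=\K_{Y'}\ot\E'$. By (E2), the upper arrow becomes the counit of $f$ at $F^\flat\N'$. The lower arrow becomes $F^\flat$ of the counit of $f'$ at $\N'$. The counits determine the adjunctions through $\rho$, so the assertion follows.
\end{proof}

\section{Relative duality and its compatibility with Frobenius: the formal case}

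Let $\V$ and $k$ be as in the introduction. Let $\pi$ be a uniformizer, $K$ the fraction field, and $\V_i=\V/\pi^{i+1}$. We fix $m_0$ large enough for $\pi\V$ to have a topologically nilpotent $m_0$-PD-structure. The first chapter then applies to smooth $k$-varieties, with $S=\mathrm{Spec}\,\V_i$ and $\fa=(\pi)$.

\subsection{Notation}

\begin{vide}
Charts are now smooth formal liftings of open subsets. Each variety $X$ comes with a divisor $T_X$, possibly empty. For a $k$-morphism $f\colon X\to Y$ we assume $T_X=f^{-1}(T_Y)$. The divisor $T_{X'}$ is the base change of $T_X$.

At level $m$ we use Berthelot's algebra $\B^{(m)}(T_X)$ \cite[4.2.4]{Ber96}. Locally it is $\O[t]/(h^{p^{m+1}}t-p)$, where $h$ lifts an equation of $T_X$. The element $h^{p^{m+1}}t-p$ is a non-zero-divisor modulo $\pi$. Hence these algebras are flat over $\V_i$, and
\[
\L f^*\B^{(m)}(T_Y)=\B^{(m)}(T_X),\qquad \L F^*\B^{(m)}(T_{X'})=\B^{(m+s)}(T_X).
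\]
These identifications do not depend on the local liftings. Indeed, the completed algebra has no $p$-torsion, hence no $h$-torsion, so its only $\O$-algebra automorphism is the identity. The hypotheses of \ref{coefficients} are thus satisfied.
\end{vide}

\begin{vide}\label{rings}
We write $\RR^{(m)}_{X,i}$ and $\RR^{(m)}_{f,i}$ for the resulting rings and transfer bimodules over $\V_i$. They form \emph{systems}, projective in $i$ and inductive in $m$. In diagrams involving $F$, the index $m$ is shifted by $s$ on the unprimed varieties. From now on $\RR_X$ denotes one of
\[
\widehat\RR^{(m)}_X=\varprojlim_i\RR^{(m)}_{X,i}\quad(m\ge m_0),\qquad
\RR^\dag_X=\varinjlim_m\widehat\RR^{(m)}_{X,\Q}=\D^\dag_X({}^\dag T_X)_\Q ,
\]
and $\RR_f$ is defined in the same way. Modules are glued as in \ref{gluing}. We define $f_+$, $f^!$, $\K_g$, $\DD$, $c$ and $\rho_f$ by the same formulas as before. When $X$ and $Y$ lift, the functors are those of \cite[2.1]{Car05}. The map \eqref{transfer} is no longer an isomorphism in general, but this is not needed for the assertions of \ref{formal} on $c$ and $\rho$.

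We use the following results on charts.
\begin{enumerate}
\item These rings are coherent, and $\widehat\RR^{(m)}_X$ has noetherian sections on affine charts \cite[3.3, 4.3.6]{Ber96}.
\item On a quasi-compact chart, the category of coherent $\RR_X^\dag$-modules is the inductive limit of the categories of coherent $\widehat\RR^{(m)}_{X,\Q}$-modules. The latter have coherent lattices \cite[3.6.2, 3.4.5]{Ber96}.
\item Bounded coherent complexes of $\RR^\dag_X$-modules are perfect \cite{NH07}.
\item Frobenius descent holds in the form \ref{descent} \cite[4.1, 4.2]{Ber00}. In particular $\PP_X$ is locally projective of finite type on both sides, so $c$ is an isomorphism when one of the two morphisms is $F$.
\item A coherent $\RR_X^\dag$-module which vanishes outside $T_X$ is zero \cite[4.3.12]{Ber96}.
\end{enumerate}
\end{vide}

\subsection{Passage to the limit in the trace morphism}

\begin{lemm}\label{systems}
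The traces $\Tr_f$, for all $i$ and $m$, are the components of a morphism in the derived category of systems. These morphisms of systems are transitive and compatible with shrinking $Z$.
\end{lemm}

\begin{proof}
The ring $\V_i$ is self-injective. We can therefore take for $\I_X$ the residual complex representing $a^!\V_i$ \cite[VI]{Har66}. Its term of degree $-j$ is the sum of the injective hulls at the points whose closure has dimension $j$.

With this choice, a trace $f_*\Ga_Z\I_X\to\I_Y$ has exactly one representative. Indeed, sections of $f_*\Ga_Z\I_X^{-j}$ have support of dimension at most $j$, whereas non-zero sections of $\I_Y^{-j-1}$ have support of dimension $j+1$. So all homotopies vanish. Consequently every transitivity relation between traces holds at the level of complexes.

Apply this to the finite maps $X^{[n]}\to X^{[n']}$. We find that the complex $\C_{X,i}$ and the map $t_f$ of \ref{chain} do not depend on $n$. In particular they are compatible with change of level.

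Next identify $\V_i$ with $\Hom_{\V_{i+1}}(\V_i,\V_{i+1})$ through multiplication by $\pi$. The scheme $X^{[n]}$ formed over $\V_i$ is a closed subscheme of the one formed over $\V_{i+1}$. The trace of this closed immersion gives a $\D$-linear injection
\[
j_X\colon\C_{X,i}\longrightarrow\C_{X,i+1}
\]
onto the annihilator of $\pi^{i+1}$. These injections commute with the $t_f$, by \eqref{deft} and transitivity. On cohomology, $j_X$ is the map $\omega_{X,i}\to\omega_{X,i+1}$ given by multiplication by $\pi$, by flat base change for finite morphisms.

Define $r_X\colon\C_{X,i+1}\to\C_{X,i}$ by $j_Xr_X=\pi$. It induces the reduction map on $\omega$. It commutes with $t_f$, because $j_Y$ is injective and
\[
j_Y\circ t_f\circ f_\circ(r_X)=\pi t_f=j_Y\circ r_Y\circ t_f .
\]
Thus the $\C_{X,i}$ form a complex of systems and the $t_f$ form a map of such complexes. The definition in \ref{chain} and the proof of \ref{trace}(3) now apply to systems.
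\end{proof}

\begin{vide}\label{limit}
Using $\pr_f$ for systems, we obtain morphisms of systems $\epsilon_{f,g}$ which satisfy (E1)--(E3). Let $\Phi$ be the functor $\R\varprojlim_i$ at a fixed level, or the functor $\varinjlim_m(\R\varprojlim_i-)_\Q$, according to the choice of $\RR$. It commutes with $\R f_*$ and $\R\Ga_Z$. By the Mittag-Leffler criterion on affine charts, it sends the system of the $\K_g$ to $\K_g$. The natural maps $\Phi\N\ot\Phi\G\to\Phi(\N\ot\G)$ give a morphism $f_+\Phi\to\Phi f_+$.

This morphism is compatible with $c$ and with tensoring over the parameters. For $\R\varprojlim$, which is the direct image by a morphism of topoi, this is the adjunction argument of \ref{formal}. The inductive limit and $-\otimes\Q$ commute with all the functors involved.

Applying $\Phi$, we obtain morphisms $\epsilon_{f,g}\colon f_+\R\Ga_Z\K_{gf}\to\K_g$ over $\RR$ which satisfy (E1) and (E2). They satisfy (E3) as well, since this is a formula for a map of sheaves. We define $\theta_{f,g}$ as in \ref{counits}. By construction, these morphisms are compatible with reduction modulo $\pi$, with change of level, and with passage from $\widehat\RR^{(m)}$ to $\RR^\dag$.
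\end{vide}

\subsection{The duality isomorphism for complexes with proper support}

\begin{prop}\label{finiteness}
Let $Z$ be proper over $Y$ and let $\M\in D^-_{\coh,Z}(\RR_X)$.
\begin{enumerate}
\item $f_+\M$ lies in $D^-_{\coh}(\RR_Y)$. It is perfect if $\M$ is.
\item For every $g\colon Y\to W$, the map $c\colon g_+f_+\M\to(gf)_+\M$ is an isomorphism.
\item $\theta_f$ is an isomorphism on $\M$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the following form of the way-out argument \cite[I.7]{Har66}. Suppose that every coherent module supported in $Z$ receives a morphism, surjective on $\mathcal H^0$, from some $\LL\in D^{\le0}_{\coh,Z}$ for which a given one of the assertions (coherence, (2) or (3)) is true. Then that assertion is true on $D^-_{\coh,Z}$. Indeed, the fibre of such a morphism lies again in $D^{\le0}_{\coh,Z}$. Since $f_+$ sends $D^{\le0}$ into $D^{\le d_X}$, one concludes by induction on the cohomological degree.

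1) \emph{Coherence modulo $\pi$.} A coherent $\RR^{(m)}_{X,0}$-module supported in $Z$ is generated by a coherent $\O$-submodule $\G$. This $\G$ is perfect because $X$ is regular. By \eqref{induced}, the direct image of $\LL=\G\ot\RR^{(m)}_{X,0}$ is perfect. Hence, over $k$, $f_+$ sends $D^-_{\coh,Z}$ into $D^-_{\coh}$.

2) \emph{The case $\RR=\widehat\RR^{(m)}$.} Call a complex $\N$ of sheaves of $\V$-modules \emph{complete} if $\R\sHom_\V(K,\N)=0$; compare \cite[1.5]{KS12}. Completeness is local, and is preserved by cones, by $\R f_*$ and by $\R\sHom(\M,-)$. A complete complex with $\N\ot_\V k=0$ is zero.

Locally, $\M\ot\RR_f$ is a bounded above complex of finite sums of copies of $\RR_f=\R\varprojlim\RR^{(m)}_{f,i}$. It is complete, because $\R\sHom_\V(K,-)$ has finite cohomological dimension. So $f_+\M$ is complete and bounded above. Its reduction is the direct image of $\M\ot_\V k$. This reduction is coherent by 1), and it is perfect if $\M$ is, by \ref{adjunction}.

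Let $V$ be an affine chart of $Y$ and $R=\Gamma(V,\RR_Y)$. By Nakayama's lemma for complete complexes, $\R\Gamma(V,f_+\M)$ is a bounded above complex of finite projective $R$-modules, which can be taken bounded when the reduction is perfect. The map $\R\Gamma(V,f_+\M)\ot_R\RR_Y\to f_+\M$ on $V$ is a map of complete complexes and an isomorphism modulo $\pi$. It is therefore an isomorphism, which proves (1).

The sources and targets of $c$ and $\theta_f$ are now complete. Modulo $\pi$ these maps are isomorphisms by \ref{threemaps} and \ref{adjunction}. This proves (2) and (3). The same argument, with the projection formula modulo $\pi$, gives for $m'\ge m$
\begin{equation}\label{level}
f_+\M\ot_{\widehat\RR_Y^{(m)}}\widehat\RR_Y^{(m')}\riso f_+\bigl(\M\ot_{\widehat\RR_X^{(m)}}\widehat\RR_X^{(m')}\bigr).
\end{equation}

3) \emph{The case $\RR=\RR^\dag$.} Let $\M$ be a coherent module supported in $Z$. Apply \ref{rings}(2) to a finite covering by affine charts, to their intersections, and to the complement of $Z$ in each chart. We find that $\M$ comes from a coherent $\widehat\RR^{(m)}_{X,\Q}$-module supported in $Z$, for some $m$.

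This module has a global coherent lattice $\M^{(m)}$, which is then supported in $Z$. To see this, let $\M_1$ be a lattice over an open subset and $\M_2$ a lattice over an affine chart. After rescaling, $\pi^r\M_2\subset\M_1\subset\M_2$ on the intersection. Extend $\M_1/\pi^r\M_2$ to a coherent submodule of $\M_2/\pi^r\M_2$. Its inverse image in $\M_2$ glues with $\M_1$, and we conclude by induction on the number of charts.

Put $\M^{(m')}=\M^{(m)}\ot\widehat\RR_X^{(m')}$ and $\LL=\M^{(m)}\ot\RR_X^\dag$. Then $\mathcal H^0\LL=\M$, so it suffices to treat $\LL$. Direct images commute with filtered colimits. By \eqref{level},
\[
f_+\LL=\varinjlim_{m'}(f_+\M^{(m')})_\Q=f_+\M^{(m)}\ot_{\widehat\RR_Y^{(m)}}\RR_Y^\dag ,
\]
and this complex is coherent. Likewise $c$ for $\LL$ is the limit of the maps $c$ for the $\M^{(m')}$, tensored with $\Q$.

The complexes $\M^{(m)}$ and $f_+\M^{(m)}$ are coherent and bounded above. Hence $\R\sHom$ out of them commutes with filtered colimits of modules. On cohomology sheaves, $\theta_f$ for $\LL$ is therefore the limit of the maps $\theta_f$ for the $\M^{(m')}$, tensored with $\Q$. So (2) and (3) follow from step 2).

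Finally, if $\M$ is perfect, then $f_+\M$ is bounded and coherent. It is perfect by \ref{rings}(3).
\end{proof}

\begin{theo}\label{main}
Let $f\colon X\to Y$ be a morphism of smooth $k$-varieties, and $T\subset Y$ a divisor whose inverse image $T_X$ is a divisor. Let $\M$ be an object of $D^{\mathrm b}_{\coh}(\D^\dag_X({}^\dag T_X)_\Q)$, or a perfect complex of $\widehat\RR_X^{(m)}$-modules with $m\geq m_0$. Suppose that the support of $\M$ is proper over $Y$.
\begin{enumerate}
\item The complex $f_+\M$ is perfect. There are canonical functorial isomorphisms
\[
\chi_f\colon f_+\DD\M\riso\DD f_+\M,\qquad
\mathrm{adj}\colon\R f_*\R\sHom(\M,f^!\N)\riso\R\sHom(f_+\M,\N),
\]
where $\N$ is any perfect complex on $Y$.
\item The isomorphisms $\chi_f$ and the counits are transitive, in the sense of \eqref{transitivity} and (E1).
\item Both isomorphisms are compatible with Frobenius in the sense of \ref{frobenius}. In particular \eqref{square} commutes for every such complex $\M'$ on $X'$.
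\end{enumerate}
\end{theo}

\begin{proof}
In both cases $\M$ is perfect, by \ref{rings}(3). Properties (E1)--(E3) were established in \ref{limit}, and (E4) follows from \ref{finiteness}. Frobenius descent is \ref{rings}(4). Together with \ref{formal}, these are the only facts used in Sections \ref{secduality} and \ref{secfrobenius}. So the proofs of \ref{duality} and \ref{frobenius} apply.
\end{proof}

\subsection{Comparison with the earlier constructions}

\begin{prop}\label{comparison}
Suppose that $X$ and $Y$ lift to smooth formal schemes and that $f$ is proper. If $f$ lifts, then $\chi_f$ is the isomorphism of \cite{Vir04} and \cite[1.2.7]{Car06}. If $f$ is a closed immersion followed by a liftable proper morphism, then $\chi_f$ is the isomorphism of \cite[2.6.3]{Car05}.
\end{prop}

\begin{proof}
For liftable morphisms and for closed immersions, the earlier isomorphisms are obtained from a trace by means of $\rho_f$ and $\pr_f$, exactly as ours is \cite[1.5.2, 2.4.4]{Car05}. So it suffices to compare the traces.

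Suppose that $f$ lifts to $\tilde f$. Over $\V_i$ and at level $m$, Virrion's trace $\tau$ has property \ref{trace}(4) \cite{Vir04}. By \ref{trace}(2), $\tau=\Tr_f\circ f_+\varphi$ for an endomorphism $\varphi$ of $\omega_X$. Then $\tr_{\tilde f}=\tr_{\tilde f}\circ\R f_*\varphi$, so $\varphi=\id$ by Grothendieck duality. By extension of scalars and \ref{adjunction}, there are no negative Ext groups from a component of the system $f_+\omega_X[d_X]$ to a later component of the system $\omega_Y[d_Y]$. A morphism between these systems is therefore determined by its components. Hence the traces agree in the limit, and also after the extension of scalars that adds the divisor.

Suppose that $f$ is a closed immersion. Over an affine open subset of $Y$ it lifts, and there the trace of \cite[2.3.3]{Car05} is the preceding one \cite[2.2.7]{Car05}. By adjunction, that trace differs from ours by an endomorphism of the sheaf $\omega_X({}^\dag T_X)_\Q$. This endomorphism is locally the identity, so it is the identity.

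In the remaining case, the isomorphism of \cite{Car05} is by definition a composite of these two, and we conclude by transitivity.
\end{proof}

\begin{coro}\label{unification}
Let $f$ be any proper morphism of smooth $k$-varieties. On bounded coherent complexes of $\RR^\dag$-modules, Berthelot's isomorphism $\beta\colon f_+F^\flat\riso F^\flat f'_+$ equals the one deduced by adjunction from $f^!F^\flat\simeq F^\flat f'^!$, as in \cite[1.2.12]{Car06}.
\end{coro}

\begin{proof}
By Yoneda's lemma, the second isomorphism is the only one for which the adjunction is compatible with Frobenius. By \ref{main}(3), $\beta$ has this property.
\end{proof}

\subsection{Necessity of the properness hypothesis}

In this section $\RR=\RR^\dag$. By \ref{rings}(5), the support of a bounded coherent complex has no irreducible component in $T_X$. We therefore consider only closed subsets of this kind.

\begin{theo}\label{converse}
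Let $Z\subset X$ be a closed subset with no irreducible component contained in $T_X$. The following are equivalent.
\begin{enumerate}
\item $Z$ is proper over $Y$.
\item For every $\M\in D^{\mathrm b}_{\coh,Z}(\RR_X)$, the complex $f_+\M$ is coherent and $f_+\DD\M\simeq\DD f_+\M$.
\item For every $\M\in D^{\mathrm b}_{\coh,Z}(\RR_X)$, the complex $f_+\M$ is coherent.
\end{enumerate}
\end{theo}

\begin{proof}
By \ref{main}, we only have to show that (3) implies (1). Assume (3), and suppose that $Z$ is not proper over $Y$.

Choose a compactification $\overline Z\to Y$ in which $Z$ is dense. Choose an integral closed curve in $\overline Z$ that meets both $\overline Z\setminus Z$ and $Z\setminus T_X$. Let $\overline C$ be its normalization, which is smooth, and let $C\subset\overline C$ be the inverse image of $Z$. The set $\Sigma=\overline C\setminus C$ is finite and not empty. We have a finite morphism $g\colon C\to X$ and a proper morphism $h\colon\overline C\to Y$ extending $fg$, and $h^{-1}(T)$ is a divisor. Choose a formal lifting of the curve $\overline C$, so that $\RR_{\overline C}$ is a coherent module over itself.

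By \ref{finiteness}, $g_+\RR_C$ is bounded, coherent and supported in $Z$, and $f_+g_+\RR_C=(fg)_+\RR_C$. This complex is coherent by (3). The complex $h_+\RR_{\overline C}$ is coherent because $h$ is proper. The fibre of the restriction map $h_+\RR_{\overline C}\to(fg)_+\RR_C$ is
\[
\N=\R h_*\R\Ga_\Sigma\RR_h .
\]
So $\N$ is bounded, coherent and supported in the finite set $h(\Sigma)$. It vanishes near the points of $T$, by \ref{rings}(5). At the other points, its cohomology sheaves are direct images of finite-dimensional vector spaces, by the Berthelot--Kashiwara theorem \cite[5.3.3]{Ber02}.

Put $\A_Y=\O_Y({}^\dag T)_\Q$, and define $\A$ in the same way on the other varieties. By the Spencer resolution, $\A_Y$ is a perfect left module, and its derived inverse image by any of our morphisms is again $\A$. The projection formula for closed points shows that $\R\Gamma(Y,\N\ot_{\RR_Y}\A_Y)$ has finite-dimensional cohomology over $K$. The projection formula for $h$ identifies this complex with $\R\Gamma_\Sigma(\overline C,\A_{\overline C})$.

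Let $z\in\Sigma$. Choose an affine neighbourhood $U$ of $z$ which contains no other point of $\Sigma\cup h^{-1}(T)$, and on which $z$ is defined by the reduction of a function $t$. Then $H^1_z(\A_{\overline C})$ contains
\[
\Gamma(U\setminus z,\O_{\overline C,\Q})\big/\Gamma(U,\A_{\overline C}),
\]
and the elements of the denominator are overconvergent at $z$. Choose infinitely many disjoint infinite sets $J_l$ of positive integers. The series $\sum_{j\in J_l}p^jt^{-j^2}$ belong to the numerator. No non-trivial linear combination of them converges on an annulus $r<|t|<1$, so their classes are linearly independent. Thus $H^1_z(\A_{\overline C})$ is infinite-dimensional, a contradiction.
\end{proof}

\end{document}
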